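# How a Modulated Vector Mass Solves the η-Problem of SUSY GUT Hybrid Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inflaton that modulates a gauge kinetic function can be slowed down by vector backreaction. When the effect is strong enough to cure the η-problem of supergravity, however, the perturbations are unstable for every number and orientation of the vector fields. We show that the instability is removed if the inflaton modulates the mass of three light vector fields instead. We prove that a slow-roll attractor then exists on an arbitrarily steep monotonic potential, given sufficiently strong modulation, and that it damps finite anisotropies as the 2/3 power of the potential. Near isotropy the perturbations are stable on all scales, and the spectral index does not involve η. We construct a supergravity hybrid model with η = 1, spectral index 0.97 and tensor fraction $4\times10^{-7}$. Its bispectrum has no free parameter and is below current sensitivity.

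## 1. Introduction

Supersymmetric (SUSY) hybrid inflation [1] ties the end of inflation to the breaking of a grand unified theory (GUT). In supergravity (SUGRA), the Kähler potential generically gives the inflaton σ a mass of order the Hubble parameter $H$. Then $\eta=V_{\sigma\sigma}/V=O(1)$, inflation is too short, and the spectrum is far from scale invariant.

Dimopoulos, Lazarides and Wagstaff [2,3] proposed to cure this with the backreaction of a vector field whose kinetic function depends on σ, building on [4,5]. The backreaction reduces the effective slope by a factor $c$, which is of order $10^2$ in their model. They obtained $n_s=0.97$–$0.98$ by treating σ as a single field with this reduced slope.

The inflaton perturbation, however, mixes with that of the vector field. For one vector, the resulting statistical anisotropy requires $c-1\lesssim10^{-7}$ [6]. Three vectors can restore isotropy [7], but for $c\gg1$ the sound speed is imaginary, the spectrum is exponentially amplified and the bispectrum is enhanced [8,9]. Recent strong-backreaction models with massive vectors [10] use an axion as the inflaton, and so concern a different problem.

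Here we give a version of the mechanism that works at $\eta=1$ with the perturbations included. The kinetic functions are constant, and σ modulates a Stückelberg mass. Vector masses depending on the inflaton were considered in [5], together with a varying kinetic function.

Two earlier results are close to ours. While the vectors are light, our system is dual to a triad of two-forms. Chen and Soda [8] found the isotropic attractor of that triad and studied its perturbations numerically, obtaining a tensor fraction of order $\epsilon=-\dot H/H^2$. At low energies our system reduces to a special case of solid inflation [11], whose slow isotropization was found at linear order in [12]. We use the methods of [11,13] for the correlators.

We add the following:

- an obstruction to kinetic modulation for all vector configurations;
- a proof of convergence to the attractor from anisotropic data, with gravity included;
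- the stability condition and the spectrum at finite anisotropy;
- a SUGRA model with stable additional scalars and an end to inflation.

We set the reduced Planck mass to one. A prime denotes $d/dN$ with $N=\ln a$, and the subscripts $\sigma,V,y,\tau$ denote derivatives.

## 2. Slow-roll inflation from a modulated vector mass

We first show why the modulation has to be moved. Take any number of massless vectors with a common kinetic function $f$, background electric fields $E^a_i$ and energy density $\rho_E$. Define

$$\Pi_{ij}=\frac{\sum_aE^a_iE^a_j}{\sum_a|E^a|^2},\qquad \xi=\hat k\cdot\Pi\cdot\hat k,\qquad m^2=\Big(\frac{f_\sigma}{f}\Big)^2\rho_E .$$

On the attractor of [2,3], $m^2=12(c-1)H^2\gg H^2$, so we neglect the expansion and the variation of $f_\sigma/f$.

The energy density is $D^2/2f+fB^2/2$, with $D^a=fE^a$ divergence-free. Only one normalized combination $D_T$ of the transverse $\delta D^a/\sqrt f$ couples to δσ. The quadratic Hamiltonian is that of two massless fields plus $m^2\delta\sigma^2/2-m\sqrt{2(1-\xi)}\,\delta\sigma D_T$, where $D_T$ is the momentum of the second field. At physical momentum $k_p$ this gives

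$$(\omega^2-k_p^2)(\omega^2-k_p^2-m^2)=2(1-\xi)\,m^2k_p^2 .\tag{1}$$

The light branch has $c_s^2=2\xi-1$. Since $\operatorname{tr}\Pi=1$, some direction has $\xi\le1/3$. Hence **every configuration has $c_s^2\le-1/3$ in some direction**, and the triad of [9] is the least unstable one.

For the triad, the WKB amplification of the power is $\exp[\pi(2/\sqrt3-1)m/H]$. In the model of [2,3] with $\eta=1$ and a cubic exponent in $f$, $m\simeq46H$ at the pivot scale and $m^2$ is proportional to the number of remaining e-foldings. The amplification would then shift $n_s$ by about $-0.2$.

Consider instead three Abelian vectors with gauge coupling $h$:

$$\mathcal L=\frac R2-\frac12(\partial\sigma)^2-V(\sigma)-\frac14F^a_{\mu\nu}F^{a\mu\nu}-\frac12Z(\sigma)X,\qquad X=C^a_\mu C^{a\mu},\tag{2}$$

where $C^a_\mu=\partial_\mu\theta^a-hA^a_\mu$. Their mass is $m_A=h\sqrt Z$. We write

$$Z=Z_0e^{-u(\sigma)},\qquad\gamma=u_\sigma>0 .$$

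For $m_A\ll H$, a homogeneous $C^a_i$ is frozen up to terms of order $m_A^2/H^2$ and an electric mode whose energy falls as $a^{-4}$. We will find $m_A\propto a$, and we take $m_A<H$ at the end of inflation. The corrections are then exponentially small before the last few e-foldings, so we set $h=0$ during inflation. For generic data $\det C\neq0$, and we choose coordinates in which $\theta^a=x^a$.

The metric is a general Bianchi I metric, $ds^2=-dt^2+a^2\Gamma_{ij}dx^idx^j$ with $\det\Gamma=1$. Define

$$p=\sigma',\quad \Sigma=\tfrac12\Gamma^{-1}\Gamma',\quad s^2=\operatorname{tr}\Sigma^2,\quad \Pi=\frac{\Gamma^{-1}}{\operatorname{tr}\Gamma^{-1}},\quad \rho_A=\frac{Z\operatorname{tr}\Gamma^{-1}}{2a^2},\quad\Omega=\frac{\rho_A}{3H^2}.$$

The field equations are

$$V=3H^2\Big(1-\frac{p^2+s^2}{6}-\Omega\Big),\qquad \epsilon=-\frac{H'}{H}=\frac{p^2+s^2}{2}+\Omega,\tag{3}$$

$$p'=-(3-\epsilon)p-\frac{V_\sigma-\gamma\rho_A}{H^2},\tag{4}$$

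$$\Sigma'=-(3-\epsilon)\Sigma+6\Omega\big(\Pi-\tfrac13\big).\tag{5}$$

The definition of $\rho_A$ gives $(\ln\rho_A)'=-\gamma p-2-2\operatorname{tr}\Pi\Sigma$.

### 2.1 General properties of the attractor

The duration of the roll obeys an exact bound. Let $V\geq0$, and let the subscript $i$ refer to $N=0$. By (3), $H$ does not increase, so $\rho_A\le3H_i^2$. Also $\operatorname{tr}\Gamma^{-1}\ge3$, so $\rho_A\ge3Z/2a^2$. Therefore

$$2N\ge u(\sigma_i)-u(\sigma)+\ln\frac{3\Omega_i}{\operatorname{tr}\Gamma_i^{-1}}\tag{6}$$

for any potential and any initial velocity.

To describe the motion itself, define

$$c=\frac{\gamma V_\sigma}{2V},\qquad \bar\rho=\frac{V_\sigma}{\gamma}\Big(1-\frac1c\Big),\qquad\delta=\ln\frac{\rho_A}{\bar\rho},\qquad\Delta=\Gamma-\tfrac13\operatorname{tr}\Gamma .$$

**Attractor property.** *Let $u=q\,w(\sigma)$, where $V$ and $w$ are smooth and $V,V_\sigma,w_\sigma>0$ on a neighborhood of $[\sigma_c,\sigma_i]$. Fix any $L$, and suppose that initially $|\delta|,\ qp^2,\ qs^2,\ \operatorname{tr}\Gamma\le L$. For large $q$ the inflaton reaches $\sigma_c$, and until then*

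$$2N=u(\sigma_i)-u(\sigma)+O(1),\qquad \delta=O(e^{-N/3}+q^{-1}),\qquad \gamma p+2=O(q^{1/2}e^{-N/3}+q^{-1/2}),\tag{7}$$

$$\Delta=(V/V_i)^{2/3}\Delta_i+O(q^{-1/2}).\tag{8}$$

*The implied constants depend only on $V$, $w$ and $L$.*

To prove this, put

$$G=\gamma+(\ln\bar\rho)_\sigma,\qquad\mu^2=\frac{G\gamma\bar\rho}{H^2},\qquad v=\frac{Gp+2}{\mu}.$$

Work on an interval of $N$ on which $|\delta|,\sqrt q|p|,\sqrt q\,s\le L_1$, with $L_1$ fixed below. There $\epsilon$ and $1-V/3H^2$ are $O(1/q)$, both $G$ and $\mu^2$ are of order $q$, and $\mu'/\mu=O(q^{-1/2})$.

Using $V_\sigma-\gamma\bar\rho=2V/\gamma$ in (4), we find

$$(\mu v)'=-3\mu v+\mu^2(e^\delta-1)+\Big[G_\sigma p^2+\epsilon Gp+6-\frac{2GV}{\gamma H^2}\Big].$$

Since $p=(\mu v-2)/G$, the bracket is $O(|v|+1/q)$. Thus

$$\delta'=-\mu v-2\operatorname{tr}\Pi\Sigma,\qquad v'=-3v+\mu(e^\delta-1)+O(q^{-1/2}|v|+q^{-3/2}).\tag{9}$$

Both Σ and Π are self-adjoint with respect to Γ, and $\operatorname{tr}\Pi^2\le1$. Hence $|\operatorname{tr}\Pi\Sigma|\le s$, and (5) gives $s'\le-2s+O(1/q)$. It follows that

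$$s\le s_ie^{-2N}+O(1/q).\tag{10}$$

Now let $E=v^2/2+e^\delta-1-\delta$ and $\tilde E=E-v\delta/\mu=E\,[1+O(q^{-1/2})]$. From (9),

$$\tilde E'=-2v^2-\delta(e^\delta-1)+O\big(q^{-1/2}E+(s+1/q)\sqrt E\big).$$

By convexity $\delta(e^\delta-1)\ge e^\delta-1-\delta$, so the first two terms are at most $-E$. For large $q$ we obtain $(\sqrt{\tilde E})'\le-\sqrt{\tilde E}/3+O(s+1/q)$, and hence

$$\sqrt E\le\big[\sqrt{E_i}+O(q^{-1/2})\big]e^{-N/3}+O(1/q).\tag{11}$$

Up to terms that vanish as $q\to\infty$, (10) and (11) bound $|\delta|$, $\sqrt q|p|$ and $\sqrt q\,s$ by constants independent of $L_1$. Choosing $L_1$ larger than these constants, the assumed bounds are never reached, and the estimates continue to hold.

The definition of $\rho_A$ now gives $u(\sigma_i)-u(\sigma)=2N+O(1+N/q)$. So σ stays in the allowed neighborhood and reaches $\sigma_c$ after $O(q)$ e-foldings. This proves (7). It also shows that $\int s\,dN=O(1)$, so Γ stays bounded.

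For (8), let $Y=\Gamma\Sigma=\Gamma'/2$. Multiplying (5) by Γ gives the exact relation

$$\big(\Gamma+\tfrac23Y\big)'=\frac{4\Omega}{\operatorname{tr}\Gamma^{-1}}-\frac43\Omega\Gamma+\frac43Y\Sigma+\frac23\epsilon Y .$$

The first term on the right is a multiple of the identity. The traceless part $\tilde\Delta$ of $\Gamma+2Y/3$ therefore satisfies

$$\tilde\Delta'=-\tfrac43\Omega\tilde\Delta+O(s^2+s/q).$$

By (10), the error integrates to $O(1/q)$. By (3), (10) and (11), $\int\Omega\,dN=\ln(H_i/H)+O(1/q)$. Finally $\Delta=\tilde\Delta+O(s)$, which proves (8).

The error term in (8) is not a lower limit on the anisotropy. For small Δ, (5) becomes $\Delta''+(3-\epsilon)\Delta'+4\Omega\Delta=0$, and the decay continues, as in [12].

On the attractor we thus have

$$Z\propto a^2,\qquad\rho_A\simeq\frac{V_\sigma}{\gamma}=\frac1{u_V},\qquad\epsilon\simeq\frac{V_\sigma}{\gamma V}.\tag{12}$$

The velocity is smaller than the ordinary slow-roll value by the factor $c$. No condition on η has been used.

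### 2.2 Curvature perturbation on the attractor

In the spatially flat gauge, the metric perturbations are suppressed by ε [11], and we neglect them. The background quantities $H$, $\rho_A$, γ and Π change little during horizon exit.

Choose coordinates with spatial metric $a^2\delta_{ij}$ and conformal time τ. Write $\theta^a=C^a_ix^i+\pi^a$, so that $\Pi=C^TC/T$ with $T=\operatorname{tr}C^TC$. Then

$$a^2X=T+2C^a_i\partial_i\pi^a+(\partial_i\pi^a)^2-(\pi^a_\tau)^2 .$$

Only the component of $\pi^a$ along $C^a_ik_i$ mixes with δσ. The other two components are free and have unit speed. We describe the mixing component by $\zeta=C^a_i\partial_i\pi^a/T=\frac12\delta\ln X$.

This variable is the curvature perturbation. Inflation ends at a fixed σ, which on the attractor means a fixed $X$. Since $X\propto a^{-2}$, the delay is $\delta N=\frac12\delta\ln X$.

Expanding (2) and using $a^2Z=2\rho_Aa^4/T$ gives

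$$\mathcal L_2=\frac{a^2}{2}(\delta\sigma_\tau^2-k^2\delta\sigma^2)+\rho_Aa^4\left[\frac{\zeta_\tau^2-c_s^2k^2\zeta^2}{\xi k^2}-\frac12(\gamma\delta\sigma-2\zeta)^2\right],\tag{13}$$

where again $\xi=\hat k\cdot\Pi\cdot\hat k$, but now

$$c_s^2=1-2\xi.\tag{14}$$

The inflaton acquires the mass squared $m^2=\gamma^2\rho_A=6(c-1)H^2$. We dropped the further contribution $V_{\sigma\sigma}-\gamma_\sigma\rho_A$, which is smaller by $O(1/q)$. This is the only place where η would appear.

Equation (14) has the opposite sign to the result for kinetic modulation. In particular, $c_s^2=+1/3$ for an isotropic background.

Stability holds at every wavelength. Consider

$$\mathcal E=\frac{\delta\sigma_\tau^2+k^2\delta\sigma^2}{2a^2}+\rho_A\left[\frac{\zeta_\tau^2+c_s^2k^2\zeta^2}{\xi k^2}+\frac12(\gamma\delta\sigma-2\zeta)^2\right].$$

It is positive definite when $\xi<1/2$, and the equations of motion of (13) give

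$$\mathcal E_\tau=-aH\left[\frac{3\delta\sigma_\tau^2+k^2\delta\sigma^2}{a^2}+\frac{8\rho_A\zeta_\tau^2}{\xi k^2}\right]\le0 .$$

The background is therefore stable if all eigenvalues of Π are below $1/2$. This defines an open set of initial data, and the flow (8) preserves it. Indeed, (8) says that Γ is proportional to $\Gamma_i$ plus a growing multiple of the identity, which lowers the largest eigenvalue of Π.

The dispersion relation of (13) is (1) with $1-\xi$ replaced by ξ. Its two roots satisfy

$$(\omega_+-\omega_-)^2=2k_p^2+m^2-2k_p\sqrt{k_p^2+c_s^2m^2}\ \ge\ 2\xi m^2 .$$

For $c\gg1$ this gap exceeds $H$ at all momenta, so the two branches evolve adiabatically and the light one stays in its vacuum. For $k_p\ll m$ we can set $\gamma\delta\sigma=2\zeta$, with relative error $k_p^2/m^2$.

The canonical variable $\sqrt{2\rho_A/\xi}\,a^2\zeta/k$ then obeys a Bessel equation of index $5/2$. Its vacuum solution gives

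$$\zeta_k=\sqrt{P(k)}\,\big(1+ic_sk\tau-\tfrac13c_s^2k^2\tau^2\big)e^{-ic_sk\tau},\qquad \mathcal P_\zeta\equiv\frac{k^3P}{2\pi^2}=\frac{9H^4}{8\pi^2\rho_A}\,\frac{\xi}{(1-2\xi)^{5/2}} .\tag{15}$$

For $\xi=1/3$ we use (12), $V'=-2/u_V$, and the tensor spectrum $2H^2/\pi^2$. At leading order,

$$\mathcal P_\zeta=\frac{3^{5/2}H^2}{8\pi^2\epsilon},\qquad n_s-1=-\frac{2u_{VV}}{u_V^2}+O(\epsilon),\qquad r=\frac{16\,\epsilon}{3^{5/2}}\simeq1.03\,\epsilon .\tag{16}$$

The amplitude agrees with that of solid inflation [11], and the last formula explains the numerical finding of [8].

The tilt is unchanged under $V\to AV+B$. For $V=V_0(1+\alpha\sigma^2/2)$ it is therefore **independent of $\eta\simeq\alpha$**. It is red whenever $u$ is a convex function of $V$.

At the next order in $\beta=(\ln\rho_A)'$, one has $c_s^2=(1-\beta)/3$, and the Bessel index is $(5+\beta)/2$. The spectrum at $c_sk=aH$ is multiplied by $1+[5/2+\ln2+\psi(5/2)]\beta\simeq1+3.9\beta$, where ψ is the digamma function. This amounts to evaluating (16) about four e-foldings earlier.

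### 2.3 Statistical anisotropy and non-Gaussianity

Near isotropy, (15) gives

$$\delta\ln\mathcal P_\zeta=18\,\delta\xi=-6\,\hat k\cdot\Delta\cdot\hat k.\tag{17}$$

A long mode $\zeta_L$ with direction $\hat n$ has $\partial_i\pi_j=3\zeta_L\hat n_i\hat n_j$. It changes ξ by $2\zeta_L[(\hat n\cdot\hat k)^2-1/3]$, so

$$\delta\ln\mathcal P_\zeta=24\,\zeta_L\,P_2(\hat n\cdot\hat k),\tag{18}$$

with $P_2$ the Legendre polynomial.

For the full bispectrum, we eliminate σ by minimizing $V+ZX/2$. The resulting Lagrangian obeys $X\,d\mathcal L/dX=-\rho_A$. At leading order it is therefore $-\rho_A\ln X$ plus a constant, for every $V$ and $Z$.

On the isotropic background let $\zeta_1=\partial_i\pi_i/3$ and $Q=(\partial_i\pi_j)^2-\pi_\tau^2$. Then $a^2X/3=1+2\zeta_1+Q/3$, and

$$\mathcal L_3=\rho_Aa^4\big(\tfrac23\zeta_1Q-\tfrac83\zeta_1^3\big),\qquad \zeta=\zeta_1+\tfrac16Q-\zeta_1^2+\cdots .$$

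For two longitudinal modes, with $n_{23}=\hat k_2\cdot\hat k_3$,

$$Q=9n_{23}\Big(n_{23}\,\zeta_{k_2}\zeta_{k_3}+\frac{\partial_\tau\zeta_{k_2}\,\partial_\tau\zeta_{k_3}}{k_2k_3}\Big).$$

We insert (15) into the first-order in-in formula and rotate $c_s\tau=i\nu$. The power divergences at $\tau=0$ are real and drop out of the commutator, and there is no logarithm.

Let $k_t=k_1+k_2+k_3$, $e_2=\sum_{i<j}k_ik_j$, $e_3=k_1k_2k_3$, and $F_j=1+k_j\nu+k_j^2\nu^2/3$. The two integrals that remain are the finite parts

$$U=\int_0^\infty\frac{d\nu}{\nu^4}F_1F_2F_3\,e^{-k_t\nu}=\frac{k_t^3}{9}-\frac{k_te_2}{3}+\frac{e_2^2+k_te_3}{9k_t}+\frac{e_2e_3}{9k_t^2}+\frac{2e_3^2}{27k_t^3},$$

$$U_1=\int_0^\infty\frac{d\nu}{\nu^2}F_1(1+k_2\nu)(1+k_3\nu)e^{-k_t\nu}=-k_t+\frac{3e_2+k_1^2}{3k_t}+\frac{3e_3+k_1^2(k_2+k_3)}{3k_t^2}+\frac{2k_1e_3}{3k_t^3}.$$

With sums over cyclic permutations, the bispectrum is

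$$B=\frac{(k^3P)^2}{e_3^3}\Big[\Big(54\sum n_{23}^2-72\Big)U-2\sum(\mathbf k_2\cdot\mathbf k_3)U_1\Big]+\sum(3n_{23}^2-2)P(k_2)P(k_3).\tag{19}$$

As a check, take $k_1\to0$ and $k_2=k$, so that $U\to5k^3/18$ and $U_1\to-3k/2$. In units of $P(k_1)P(k)$, the two terms of (19) become $30n_{12}^2-8$ and $6n_{12}^2-4$. Their sum is $24P_2(n_{12})$, in agreement with the independent result (18).

Define $f_{\rm NL}=5B/[6\sum P(k_2)P(k_3)]$. It equals $-6.7$ for equilateral triangles, $10.3$ for $k_1=2k_2=2k_3$, and $10P_2$ in the squeezed limit. None of these values grows with $c$, in contrast with [9].

In the Legendre parametrization of [14], the squeezed limit has $c_0=0$ and $c_2=12$. Planck finds $c_2=3.8\pm27.8$ and $f_{\rm NL}^{\rm equil}=-26\pm47$ [15], so signals of this size are below its sensitivity.

## 3. SUGRA hybrid inflation with a modulated vector mass

As in [2,3], take the gauge group $G_{\rm SM}\times U(1)_{B-L}$, with waterfall fields $\Phi,\bar\Phi$ and a singlet $S$. We add three hidden Stückelberg vector multiplets $\mathcal V_a$, with chiral partners $T_a$ and constant gauge kinetic functions.

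If $Z$ depended on $S$, the partners of the vectors would receive SUSY-breaking masses of order $\gamma F_S$. For the values found below, these masses would exceed the cutoff. We therefore use the known variant of hybrid inflation in which the inflaton is a separate field φ with vanishing F-term [16]:

$$W=\kappa S(\Phi\bar\Phi-M^2)+\lambda\phi^2\Phi\bar\Phi,$$

$$K=K_0+K_1|S|^2-b|S|^4+|\Phi|^2+|\bar\Phi|^2+\tfrac12Z\,(1-b|S|^2)\sum_a(T_a+\bar T_a+\mathcal V_a)^2.\tag{20}$$

Here $K_0$, $K_1$ and $Z$ are functions of $|\phi|^2$, with $K_1$ of order one. We let σ be the canonically normalized modulus of φ.

The waterfall fields have masses squared $\lambda^2|\phi|^4\pm\kappa^2M^2$. They vanish until σ reaches a critical value $\sigma_c$, after which the system falls into the SUSY vacuum $\Phi\bar\Phi=M^2$, $S=\phi=0$.

Write $T_a=(t_a/\sqrt Z+i\theta^a)/\sqrt2$. At $S=\Phi=\bar\Phi=0$, only $F_S$ is nonzero, and

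$$V=\kappa^2M^4\,\frac{e^{K_0+t^2}}{K_1-bt^2},\qquad t^2=\sum_at_a^2 .\tag{21}$$

The D-terms add only $m_A^2$ to the masses squared of the $t_a$. At $t_a=0$ and constant phase of φ, the bosonic action is (2), with $V=\kappa^2M^4e^{K_0}/K_1$. A generic Kähler potential thus gives $\eta=O(1)$.

It remains to check the other scalars. The $|S|^2$ term in the energy has coefficient $V[4b/K_1^2-b\Omega+O(1)]$, which is positive for large $b$ and small Ω. From (21), the saxions $t_a$ have

$$m_t^2=6(1+b/K_1)H^2+O(H^2),$$

where the last term comes from the time dependence of $Z$.

The Kähler metric also has an off-diagonal entry $K_{\phi\bar T_a}\propto t_a$. It produces the term $\gamma\sqrt Z\,t_a\,\partial\chi\cdot\partial\theta^a$, where χ is the normalized phase of φ. The $(t_a,\chi)$ sector decouples from (13) at linear order. Its mixed modes obey

$$(\omega^2-k_p^2)(\omega^2-k_p^2-m_t^2)=2\xi m^2k_p^2 .$$

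They are stable if $m_t^2>2\xi m^2$. For $\xi<1/2$ and large $b$, it suffices that

$$b\gtrsim K_1c.\tag{22}$$

The phase χ is the Goldstone field of an R-symmetry of (20), so it does not affect the end of inflation.

### 3.1 An explicit mass function

We take $K_0=|\phi|^2$ and $K_1=1$. Then $V=\kappa^2M^4e^{\sigma^2/2}$ and $\eta=1+\sigma^2$.

Let $y=\sigma^2/\sigma_m^2$. A monomial $u\propto\sigma^n$, as in [2,3], gives by (16) a tilt $-(1-2/n)/N_*$, where $N_*$ is the number of remaining e-foldings. This is smaller in magnitude than the data prefer. We choose instead

$$Z\propto\Big[\sqrt{(1-y)^2+d^2}+1-y\Big]^q .\tag{23}$$

This function is smooth and positive. It behaves as $(1-y)^q$ below $y=1$ and as $y^{-q}$ far above it.

Writing $1-y=d\sinh z$, we have $Z\propto e^{qz}$. On the attractor,

$$z'=\frac2q,\qquad u_y=\frac{q}{d\cosh z},\qquad c=y\,u_y,\qquad\epsilon=\frac{\sigma_m^2}{2u_y}.\tag{24}$$

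As an example, take

$$q=40,\quad d=0.056,\quad y_c=\tfrac18,\quad\sigma_m=0.02,\quad b=2000,\quad M=2\times10^{16}\ {\rm GeV}.$$

### 3.2 Properties of the inflationary stage

Inflation ends at $z_c=3.44$. For $N_*=55$ we obtain $z_*=z_c-2N_*/q=0.69$ at leading order. Then $y_*=0.96$, so the observable e-foldings take place at $\sigma<0.02$.

At the pivot scale, $c=550$, $m=57H$ and $\epsilon=3.5\times10^{-7}$. Along the trajectory $c$ lies between 5.7, at the waterfall, and 715. Condition (22) is therefore satisfied throughout.

The field space has curvature radius of order $1/\gamma$, so we estimate the cutoff as $4\pi/\gamma$. With the value of $H$ found below, $\gamma m\simeq0.2$ and $\gamma m_t\simeq0.4$ at the pivot scale. Both masses lie well below the cutoff.

The following estimate shows how the vectors can be removed after inflation. At the waterfall, $\Omega\simeq4\times10^{-6}$. As σ falls to zero, $Z$ grows by a further factor of about 200, so $\Omega\lesssim10^{-3}$. Choose $Z_0$ so that the vacuum mass of the vectors is a few times $H$, which keeps $m_A<H$ during inflation.

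The vectors then start to oscillate just after the waterfall. If they couple to light fermions with $h$ of order one, they decay within a few e-foldings. Their effect on the metric is of order $\int\Omega\,dN\lesssim10^{-2}$.

### 3.3 The curvature perturbation

From (16) and (24),

$$n_s=1-\frac2q\tanh z_*=0.970,\qquad\frac{dn_s}{d\ln k}=-\frac{4}{q^2\cosh^2z_*}=-1.6\times10^{-3},\qquad r=3.6\times10^{-7}.\tag{25}$$

Varying $d$ from 0.047 to 0.063 moves $n_s$ from 0.965 to 0.974. These are the central values of Planck alone and of its combination with ACT and baryon acoustic oscillation data [17].

The normalization $\mathcal P_\zeta=2.1\times10^{-9}$ gives $H=1.5\times10^{11}$ GeV and $\kappa=1.6\times10^{-3}$. The chosen $y_c$ then corresponds to $\lambda\simeq0.5$.

The one-loop slope induced by the waterfall fields is a fraction $\kappa^2/4\pi^2\sigma^2\simeq2\times10^{-4}$ of the tree-level slope. As in [2,3], $M$ can be kept at the GUT scale.

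### 3.4 Statistical anisotropy

Write the spectrum as $\mathcal P_\zeta[1+g(\hat n\cdot\hat k)^2]$. The measured value is $g=0.002\pm0.016$ [18], so (17) requires $\Delta\lesssim10^{-3}$.

By (8), a drop of $V$ by a factor $3\times10^3$ reduces Δ by a factor 200. In our example this happens if inflation starts at $\sigma\simeq4$, where $\epsilon\simeq0.2$. Initial anisotropies of order twenty percent are then erased. The potential is far too steep there for ordinary slow roll.

Modes longer than the present horizon add a random quadrupole, as in solid inflation [19]. By (18), its variance is $g^2\simeq36^2\int\mathcal P_\zeta\,dN$. Since $\mathcal P_\zeta\propto1/\cosh z$, the integral over earlier times is

$$\mathcal P_{\zeta*}\,q\cosh z_*\arctan e^{z_*}\simeq55\,\mathcal P_{\zeta*}.$$

The transverse $\pi^a$ add a fraction $3c_s^5/2\simeq0.1$ to the variance. The typical anisotropy is thus $|g|\simeq0.013$, close to the present sensitivity.

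## 4. Conclusions

Strong backreaction through a common gauge kinetic function always gives an imaginary sound speed. Backreaction through the mass of three light vectors reverses the sign of $c_s^2$. It yields a stable attractor on steep potentials, damps anisotropy as $V^{2/3}$, and removes η from the spectral index.

The SUGRA model (20), (23) realizes this with $\eta=1$ and reproduces the observed amplitude and tilt. We know of no earlier version of the vector backreaction mechanism that does so once the vector perturbations are included. Two tests follow: the parameter-free bispectrum (19), and a quadrupole in the power spectrum at the percent level.

The construction has the following limitations:

- The tilt is fitted through $Z$. It is independent of η, but is not predicted.
- The coefficient $b$ must be positive and correspond to a scale of about $5\times10^{16}$ GeV.
- Dynamical isotropization needs field values of a few Planck masses, where the Kähler potential is unknown. Without that stage, an isotropic triad must be assumed, as in [8,9].
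- The vector mass is exponentially small at early times, just as the gauge coupling is in [2,3]. This is in tension with conjectured bounds on Stückelberg masses [20].
- The attractor proof covers homogeneous data, and loop effects and reheating have only been estimated.
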